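\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\adj}{adj}

\title{The Variance of the Nodal Surplus on Quantum Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon, Band and Berkolaiko conjectured that the variance of the nodal surplus of a quantum graph is of the order of its first Betti number $\beta$. They also expected that it never exceeds $\beta/4$, its value for graphs with disjoint cycles.

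We prove a lower bound of order $\beta^{2/3}$ under purely local assumptions, which allow the cycles to overlap in any way. It holds along the spectral curves of the $\delta$ family on every simple graph with bounded odd degrees at least three. For the standard Laplacian it holds, for all rationally independent lengths, when such a graph also carries sparse, evenly spread tails.

We also show that $\beta/4$ is not an upper bound, by constructing graphs with variance at least $(\frac14+c)\beta$. The linear growth itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

A generic $n$th eigenfunction of a metric graph has $n-1+\sigma$ zeros, where the \emph{nodal surplus} $\sigma$ lies between $0$ and the first Betti number $\beta$ \cite{Ber}. At high energy, $\beta-\sigma$ is the nodal deficiency. Sofer \cite{Sof} studied this deficiency and its generalizations through the spectral curves of families of vertex conditions, and closed by asking about their statistics.

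The main problem about these statistics goes back to Gnutzmann, Smilansky and Weber \cite{GSW}. For rationally independent lengths, $\sigma$ has a limiting distribution, symmetric about $\beta/2$, which is binomial if the cycles are disjoint \cite{ABB1}. Alon, Band and Berkolaiko \cite[Conjecture 3.1]{ABB2} conjectured that, uniformly over graphs and lengths, $\sigma$ is asymptotically Gaussian and
\begin{equation}\label{eq:conj}
\beta/C\le\Var\sigma\le C\beta .
\end{equation}
On the basis of their numerics, they added that $\beta/4$ should be the upper bound for all graphs. They proved the conjecture for graphs with disjoint cycles, stowers and mandarins, and noted that their method extends to concatenations of small graphs. The survey \cite{BG} lists it as open. For a matrix analogue, see \cite{AMU}.

This work concerns the variance only. The known cases rely on cut vertices or on having at most two interior vertices. To our knowledge, no lower bound tending to infinity was available for any family of bounded degree expanders. The obstacle is that changing one edge length may change the eigenfunction everywhere, so the contributions of different cycles are not independent.

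We avoid this by a transformation which leaves the rest of the eigenfunction untouched. It reverses the sign of the value at one vertex and adjusts only the adjacent edges. When that value is small, the transformation changes $\sigma$ and almost preserves the natural measure. We show that it is available at many vertices, and deduce $\Var\sigma\ge c\beta^{2/3}$ (Theorems \ref{thm:curves} and \ref{thm:standard}). This falls short of \eqref{eq:conj}, both in the exponent and in the class of graphs. In the opposite direction, we find a positive correlation between cycles which pushes the variance above $\beta/4$ (Theorem \ref{thm:quarter}).

Several ingredients come from earlier work. We use the scattering formalism of \cite{KS}, the measure of \cite{BaG,CdV} and its decomposition over edges from \cite{ABB2}. The passage of zeros through vertices was studied in \cite{BBS}. Martingale lower bounds for fluctuations are familiar from disordered systems \cite{AW}.

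Section \ref{sec:prelim} contains the definitions and Section \ref{sec:results} the results. Sections \ref{sec:tools} and \ref{sec:proofs} give the tools and proofs for the lower bound. Sections \ref{sec:tools2} and \ref{sec:proofs2} do the same for the counterexample. Section \ref{sec:disc} discusses what remains.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard graphs and the nodal surplus}
Throughout, $\Gamma$ is a compact connected metric graph without loops. It has $V$ vertices, $E$ edges, Betti number $\beta=E-V+1$, rationally independent lengths $\ell_e$ and total length $L$. A \emph{leaf} is a vertex of degree one, and its edge is a \emph{tail}.

We consider $-d^2/dx^2$ with the Neumann--Kirchhoff conditions: $f$ is continuous, and its outgoing derivatives sum to zero at each vertex. If the $n$th eigenvalue is simple and its eigenfunction vanishes at no vertex, its nodal surplus is the number of its zeros minus $n-1$. These $n$ have density one, and each value of the surplus has a density \cite{ABB1}. We write $\sigma$ for the resulting random variable.

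\subsection{The nodal surplus along spectral curves}
Fix a vertex $o$ which is not a leaf. Let $H(t)$ be the Laplacian with the $\delta$ condition $\sum_e f'|_e(o)=tf(o)$ at $o$. For almost every $k>0$, exactly one spectral curve $\lambda_n(t)$ crosses the level $k^2$, and it does so once. Let $\sigma_o(k)$ be the nodal surplus of the eigenfunction at this crossing. We regard $\sigma_o$ as a random variable with respect to the natural density of $k\in(0,\infty)$. Its distribution exists by Subsection \ref{sub:driven}.

\subsection{A class of graphs}
\begin{defn}
A vertex is \emph{admissible} if its degree is odd and at least three, and none of its neighbors is a leaf. The class $\mathcal G_D$ consists of the connected simple graphs with degrees at most $D$ and different from two, in which at least two thirds of the vertices are admissible.
\end{defn}

All connected simple cubic graphs belong to $\mathcal G_3$, and similarly for every odd degree. No assumption is made on girth or expansion.

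\section{Statement of Main Results}\label{sec:results}

\subsection{Results concerning the growth of the variance}
\begin{thm}\label{thm:curves}
There are $c,\beta_*>0$, depending only on $D$, such that for every $\Gamma\in\mathcal G_D$ with $\beta\ge\beta_*$, every non-leaf $o$ and every $s\in\R$,
\begin{equation}\label{eq:anti}
\PP\left(|\sigma_o-s|\ge c\beta^{1/3}\right)\ge c .
\end{equation}
In particular, $\Var\sigma_o\ge c^3\beta^{2/3}$.
\end{thm}

Let $L_R$ be the total length of the edges which lie on a path of at most $R$ edges starting at a leaf.

\begin{thm}\label{thm:standard}
For all $D,R$ there is $c>0$ such that every $\Gamma\in\mathcal G_D$ with $\beta$ large enough, depending only on $D$, satisfies
\[
\Var\sigma\ge c\,\frac{L_R}{L}\,\beta^{2/3}.
\]
\end{thm}

\begin{example}
Take any simple cubic graph, for instance an expander. Attach tails at the midpoints of a small fraction of its edges, so that every edge is within a bounded distance of one of them. Then $L_R=L$ for a bounded $R$, and $\Var\sigma\ge c\beta^{2/3}$ for all rationally independent lengths.
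\end{example}

\subsection{A result concerning the bound $\beta/4$}
\begin{thm}\label{thm:quarter}
There are $c>0$ and a sequence of graphs with $\beta\to\infty$, with rationally independent lengths and no vertices of degree two, such that $\Var\sigma\ge(\frac14+c)\beta$.
\end{thm}

\section{Tools for proofs of Theorems \ref{thm:curves} and \ref{thm:standard}}\label{sec:tools}

\subsection{The driven solution}\label{sub:driven}
Rescaling by $k$ reduces the eigenvalue equation to $-f''=f$ on the graph with lengths $\kappa_e=k\ell_e$. We call $\kappa\in\T^E=\R^E/2\pi\mathbb Z^E$ the \emph{phases} and put $z_e=e^{i\kappa_e}$.

The \emph{data} of $f$ at a vertex $w$ are its value $f_w$ and its outgoing derivatives $d_{w,e}$. The incoming and outgoing waves are $\alpha_{w,e}=f_w+id_{w,e}$ and $\omega_{w,e}=f_w-id_{w,e}$. The \emph{driven solution} satisfies $f_o=1$ and the Neumann--Kirchhoff conditions elsewhere. Equivalently, for $e=ww'$,
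\begin{equation}\label{eq:system}
\alpha_{w,e}=z_e\omega_{w',e},\qquad \omega_{w,e}=2f_w-\alpha_{w,e},\qquad
f_w=\frac1{\deg w}\sum_e\alpha_{w,e}\ \ (w\ne o),\qquad f_o=1 .
\end{equation}
We call $\kappa$ \emph{regular} if this linear system has a unique solution. The determinant is a polynomial in $z$ which does not vanish at $0$. Hence almost every $\kappa$ is regular, and the solution is a rational function of $z$, real on the torus.

For real data the first equation says that the \emph{amplitude} $A_e=|\alpha_{w,e}|$ is the same at both ends of $e$, and that
\begin{equation}\label{eq:phase}
\kappa_e=\arg\alpha_{w,e}+\arg\alpha_{w',e}.
\end{equation}

Let $\kappa$ be regular, with $f_w\neq0$ for all $w$, and choose positive representatives of the phases. Let $Z$ be the number of zeros of $f$. Let $N$ be the number of eigenvalues below $1$ when the Dirichlet condition is imposed at $o$. By regularity, $1$ is not such an eigenvalue. Interlacing \cite[Section 3.1]{BK} therefore shows that the surplus of $f$, as an eigenfunction of the $\delta$ family, is
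\begin{equation}\label{eq:ZN}
\sigma(\kappa)=Z-N .
\end{equation}
If instead we continue $f$ as an eigenfunction along an additional tail at $o$, then $Z$ and $N$ increase by the same amount, by Sturm's theorem. So \eqref{eq:ZN} is also the surplus of that eigenfunction.

Let $M$ be the symmetric matrix indexed by the non-leaves $w\neq o$, with
\[
M_{ww'}=\sum_{e=ww'}\frac1{\sin\kappa_e},\qquad
M_{ww}=\sum_{\text{tails at }w}\tan\kappa_e-\sum_{\text{other edges at }w}\cot\kappa_e .
\]
For almost every $\kappa$,
\begin{equation}\label{eq:index}
\sigma(\kappa)=\#\{e=ww'\text{ not a tail}:\ f_wf_{w'}\sin\kappa_e<0\}-n_+(M),
\end{equation}
where $n_+$ counts positive eigenvalues. Indeed, impose the Dirichlet condition at all non-leaves. This lowers $N$ by $n_+(M)$, because the form $\int(f'^2-f^2)$ equals $-\langle f,Mf\rangle$ on edgewise solutions vanishing at $o$. On each edge, the number of zeros exceeds the remaining eigenvalue count by one exactly when the edge is counted in \eqref{eq:index}, and equals it otherwise.

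Thus $\sigma$ is a bounded, almost everywhere continuous function on $\T^E$. By Weyl's equidistribution theorem, $\sigma_o$ has the law of $\sigma(\kappa)$ with $\kappa$ uniform. From now on $\PP$ and $\E$ refer to uniform phases.

\subsection{The Barra--Gaspard measure}\label{sub:BG}
We use the following results of \cite{BaG,CdV,ABB1}; see also \cite[Sections 4--5]{Sof}. The phases for which the standard Laplacian has the eigenvalue $1$ form a hypersurface $\Sigma\subset\T^E$. Its unit normal $\hat n$ satisfies $\hat n_e\propto A_e^2$. The law of $\sigma$ is obtained by sampling $\Sigma$ according to
\begin{equation}\label{eq:BG}
\sum_e\frac{\ell_e}{L}\,\nu_e,\qquad d\nu_e=\frac{\pi}{(2\pi)^E}\,|\hat n_e|\,dS ,
\end{equation}
and each $\nu_e$ is a probability measure.

Let $e_0$ be a tail attached at $o$. Forgetting $\kappa_{e_0}$ maps $\nu_{e_0}$ to the uniform measure. So under $\nu_{e_0}$ the eigenfunction is the driven solution of $\Gamma\setminus e_0$, and its surplus is given by \eqref{eq:ZN}.

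\subsection{Local problems}\label{sub:local}
Let $H$ be a connected set of vertices of degree at least three, with $o\notin H$. Fix generic phases on the edges which do not touch $H$, and eliminate the outside unknowns from \eqref{eq:system}. At the outer ends of the edges leaving $H$, we obtain a relation
\[
\omega=T\alpha+h .
\]
Here $T$ is unitary, by conservation of flux. We call the remaining system, with $h$ normalized by $|h|=1$, a \emph{local problem}. Its variables are the phases of the edges touching $H$.

We also admit limits of such pairs $(T,h)$. For bounded $|H|$ and bounded degrees, local problems then form finitely many compact families. Each has a rational solution, which is real at regular points of the torus.

For $X\subset H$, let $f^X$ be the solution with $z_e=0$ on all edges touching $X$. We say that the vertices of $X$ are \emph{absorbed}. The data at $w$ are \emph{nondegenerate} if
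\begin{equation}\label{eq:nondeg}
f_w\ne0,\qquad d_{w,e}\neq0\ \text{ for all } e,\qquad \sum_e 1/d_{w,e}\ne0 .
\end{equation}

\begin{lem}\label{lem:reach}
The following hold in every local problem, for vertices of $H$.
\begin{enumerate}
\item $f_w\not\equiv0$ for all $w$.
\item If $v\ne v'$ are neighbors of $u$, then $f^v_u\not\equiv0$ or $f^{v'}_u\not\equiv0$.
\item If $f^v_u\not\equiv0$, then the data of $f^v$ at $u$ are nondegenerate for generic $z$.
\item Suppose that $f^v_u\equiv0$ and $f^v_w\not\equiv0$, where $u,w$ are neighbors of $v$. Then, with $v$ absorbed, a wave injected at $w$ along the edge $vw$ produces the value $0$ at $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w\notin X$. For an edge $e$ at $w$ which does not lead to $X$, let $s_e$ be the wave of $f^{X\cup w}$ that leaves the other end of $e$. If that end is $w'\in H$, then $s_e=2f^{X\cup w}_{w'}$. In the variables $z_e$ at $w$, the solution $f^X$ satisfies
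\[
\alpha_{w,e}=s_ez_e+O(|z|^3).
\]
Hence $f^X_w\equiv0$ if and only if all $s_e\equiv0$, and in this case $f^X=f^{X\cup w}$. It follows that
\begin{equation}\label{eq:spread}
f^X_{w'}\not\equiv0\ \Longrightarrow\ f^X_w\not\equiv0\qquad\text{for adjacent } w,w'\in H\setminus X .
\end{equation}

(1) The claim holds at the inner end of an edge with $h_e\ne0$, and it spreads by \eqref{eq:spread}.

(2) If both vanish, then \eqref{eq:spread} gives $f^v_{v'}\equiv f^{v'}_v\equiv0$. So $f^{\{v,v'\}}$ sends no wave towards $v$ or $v'$, and it solves the full problem. This contradicts (1).

(3) Choose $e$ at $u$ with $s_e\not\equiv0$, and set the other variables at $u$ to zero. Put $r=\deg u$. Then $f_u\ne0$ generically, $d_{u,e}=-(r-1)if_u$, and the other derivatives equal $if_u$. Thus $if_u\sum1/d=r-1-(r-1)^{-1}\ne0$.

(4) Absorb $v$ and $w$. Let $\gamma_b$ be the value at $u$ produced by a unit wave arriving at the far end of an edge $b\neq vw$ at $w$. The quadratic part of $f^v_u$ in the variables at $w$ is
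\[
\sum_{a,b}\gamma_bz_b\Big(\frac2{\deg w}-\delta_{ab}\Big)z_as_a ,
\]
and it vanishes identically. Choose $a$ with $s_a\not\equiv0$. Since $\deg w\ne2$, the coefficient of $z_a^2$ gives $\gamma_a\equiv0$. The coefficient of $z_az_b$ then gives $\gamma_b\equiv0$ for all $b$. So no wave emitted from $w$ contributes at $u$.
\end{proof}

The proof of (1) applies to the whole graph, starting from the neighbors of $o$. Hence almost surely $f_w\neq0$ for all $w$. In particular $h\neq0$, so the normalization above is legitimate.

\subsection{Crossings and charts}\label{sub:charts}
Let $e=uv$ be an edge, with $o\notin\{u,v\}$. Consider real data at $u$ and $v$ which satisfy the Kirchhoff condition at both vertices and have matching amplitudes on $e$. Such data form a \emph{crossing at $v$} if $f_v=0$, all $d_{v,c}\neq0$, and the data at $u$ are nondegenerate.

Let $A$ be the vector of amplitudes on the $b=\deg u+\deg v-2$ other edges at $u$ and $v$, and put $x=f_v/|A|$. Near a crossing, $(A,x)$ are analytic coordinates for the data. Indeed, at $v$ we have $d_{v,c}=\pm(A_c^2-f_v^2)^{1/2}$ for $c\ne e$, and these determine $d_{v,e}$ and $A_e$. At $u$, the map $(f,d)\mapsto(f^2+d_c^2)_c$ is a local diffeomorphism by \eqref{eq:nondeg}.

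A \emph{chart} is a set $\{A/|A|\in U,\ |x|<\delta\}$ in these coordinates. We take $U$ and $\delta$ so small that the data are holomorphic for complex $|x|<2\delta$, and that $f_u$ and all the derivatives stay nonzero. An \emph{atlas} is a finite collection of charts.

Let $\iota_v$ be the \emph{flip} which replaces $f_v$ by $-f_v$ and keeps all other data. The phases at $v$ are then redefined by \eqref{eq:phase}. All data other than $f_v$ depend only on $A$ and $x^2$, so in a chart $\iota_v$ is the map $x\mapsto-x$. Put
\[
\varepsilon_v=\sgn f_v,\qquad j_v=-\sum_c\sgn d_{v,c}.
\]
If $\deg v$ is odd, then $j_v\neq0$ in every chart.

\section{Proofs for Theorems \ref{thm:curves} and \ref{thm:standard}}\label{sec:proofs}

In this section the graph either belongs to $\mathcal G_D$, or is obtained from such a graph by deleting a tail at $o$. We assume that $V$ is large. Let $\mathcal A$ be the set of admissible vertices at distance greater than three from $o$. Then $|\mathcal A|\ge0.65V$. Constants depend only on $D$, unless stated otherwise.

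Given an atlas and $v\in\mathcal A$, let $F_v$ be the following event: for some neighbor $u$, the data at $u,v$ lie in a chart of the atlas with $|x|\le\tau$. This event is invariant under $\iota_v$. We need two lemmas.

\begin{lem}\label{lem:flip}
For every atlas there is $C$ such that, for small $\tau$ and all $v\in\mathcal A$:
\begin{enumerate}
\item $\PP(F_v\cap G)\le C\tau\,\PP(G)$, if $G$ depends only on the data at distance at least two from $v$;
\item $|\E\varphi-\E\,\varphi\circ\iota_v|\le C\tau^2$, if $|\varphi|\le\one_{F_v}$;
\item $\PP\big(F_v\cap\{\sigma\circ\iota_v\ne\sigma-\varepsilon_vj_v\}\big)\le C\tau^2$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:many}
There is an atlas, depending only on $D$, such that $\sum_{v\in\mathcal A}\PP(F_v)\ge c\tau V$ for small $\tau$.
\end{lem}

We first deduce the theorems from these lemmas.

\subsection{Proof of Theorem \ref{thm:curves}}
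Use the atlas of Lemma \ref{lem:many}. Split $\mathcal A$ into $D^2+1$ classes, in each of which the mutual distances are at least three. One class $W=\{v_1,v_2,\dots\}$ carries a fixed share of the sum in Lemma \ref{lem:many}. Put $K=\sum_{v\in W}\one_{F_v}$. If $\tau V\ge1$, then Lemma \ref{lem:flip}(1) gives
\begin{equation}\label{eq:K}
c\tau V\le\E K\le C\tau V,\qquad \E K^2\le C\tau^2V^2 .
\end{equation}

Let $\lambda=V^{-1/3}$, $\Psi=e^{i\lambda(\sigma-s)}$ and $Q=\E|\Psi-1|^2$. Let $\mathcal F_k$ be generated by all the data except the signs $\varepsilon_{v_i}$ with $i>k$. The martingale $\Psi_k=\E[\Psi\mid\mathcal F_k]$ satisfies
\[
\sum_k\E|\Psi_k-\Psi_{k-1}|^2\le Q .
\]

Fix $v=v_k$ and let $\chi=\one_{F_v}\sgn j_v$, which is $\mathcal F_0$-measurable. The function $\chi\varepsilon_v\Psi_{k-1}$ is odd under $\iota_v$. By Lemma \ref{lem:flip}(2), its mean is $O(\tau^2)$. Therefore
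\[
|\E[\chi\varepsilon_v\Psi]|\le\E\big[\one_{F_v}|\Psi_k-\Psi_{k-1}|\big]+C\tau^2 .
\]
On the other hand, the three parts of Lemma \ref{lem:flip} give
\[
\E[\chi\varepsilon_v\Psi]=\tfrac12\E\big[\chi\varepsilon_v\Psi\,(1-e^{-i\lambda\varepsilon_vj_v})\big]+O(\tau^2)
=\tfrac{i\lambda}2\,\E\big[\one_{F_v}|j_v|\Psi\big]+O(\tau^2+\lambda^2\tau).
\]
Take imaginary parts and sum over $W$. Since $1\le|j_v|\le D$ on $F_v$, the Cauchy--Schwarz inequality yields
\[
\tfrac\lambda2\Big(\E K-D\sqrt{Q\,\E K^2}\Big)\le\sqrt{Q\,\E K}+C(\tau^2+\lambda^2\tau)V .
\]

Now let $\tau=c_1\lambda$, use \eqref{eq:K}, and divide by $\lambda\tau V=c_1V^{1/3}$. We get
\[
c\le C\sqrt Q\,\big(1+c_1^{-1/2}\big)+Cc_1+C\lambda .
\]
For a small fixed $c_1$ and large $V$, this forces $Q\ge c_2>0$. Finally,
\[
Q\le\eta^2+4\,\PP\big(|\sigma-s|\ge\eta V^{1/3}\big)\qquad\text{for every }\eta>0 .
\]
Take $\eta^2=c_2/2$ and use $\beta\le DV/2$. This proves \eqref{eq:anti}, for both kinds of graphs considered in this section. \qed

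\subsection{Proof of Theorem \ref{thm:standard}}
Let $e$ be counted in $L_R$. Choose a simple path of at most $R$ edges which starts with a tail $e_0$, attached at $o$, and ends with $e$. By Subsection \ref{sub:BG}, the estimate \eqref{eq:anti} holds under $\nu_{e_0}$. Moreover $\nu_e\ge\rho^2\nu_{e_0}$, where $\rho=A_e/A_{e_0}$. In particular $\int\rho^2d\nu_{e_0}\le1$.

We claim that $\int\log\rho\,d\nu_{e_0}\ge-R\log D$. Normalize the eigenfunction by a unit incoming wave on $e_0$. Then $\rho$ is the modulus of the wave at the end of the path, which is a ratio of polynomials in $z$. The denominator equals $1$ at the origin and has no zeros in the open polydisc, so its logarithmic mean on the torus is zero.

By Jensen's inequality, the logarithmic mean of the numerator does not increase when a variable is set to zero. Set the variables off the path to zero, divide by the product of those on the path, and set these to zero as well. What remains is the product of the transmission amplitudes $2/\deg w$ along the path. This proves the claim.

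The two bounds give $\nu_{e_0}(\rho<\eta)\le C(D,R)/\log(1/\eta)$. For a small $\eta=\eta(D,R)$, we conclude from \eqref{eq:anti} that
\[
\nu_e\big(|\sigma-\beta/2|\ge c\beta^{1/3}\big)\ge\eta^2c/2 .
\]
Summing over $e$ in \eqref{eq:BG} proves the theorem. \qed

\subsection{Proof of Lemma \ref{lem:flip}}
The event $F_v$ splits into boundedly many $\iota_v$-invariant pieces, each within a single chart. So fix one chart and one neighbor $u$. Condition on the phases of the edges touching neither $u$ nor $v$.

The data $y$ at the other vertices then range over an affine space. Almost surely its dimension is $b$, by counting equations in the generically invertible system \eqref{eq:system}. The point $y$ determines $A$. Hence $(y,x)$ determines all the data and, by \eqref{eq:phase}, the $b+1$ remaining phases. Let $J(y,x)$ be the Jacobian of the map from $(y,x)$ to these phases.

At a regular point this map is inverted by solving \eqref{eq:system}, so $J\neq0$. At a non-regular point there is a line of solutions with the same phases, so $J=0$. Thus, within the chart, $(y,x)$ has density $(2\pi)^{-b-1}|J|$.

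For fixed $y$, the function $J(y,\cdot)$ is a polynomial in the partial derivatives of the angles $\arg\alpha_{u,c}$ and $\arg\alpha_{v,c}$ with respect to $(A,x)$. So it is algebraic, of degree bounded in terms of $D$, and holomorphic in $|x|<2\delta$. Such functions satisfy the Bernstein inequality \cite{RY}
\[
\max_{|x|\le\delta}|J|\le C\max_{|x|\le\delta/2}|J| ,
\]
where the maxima are over complex discs and $C$ depends only on the degree. After normalizing the right side, these functions form a normal family with nonzero limits. Consequently, uniformly in $y$,
\begin{equation}\label{eq:Bern}
\max_{|x|\le\delta/2}\big(|J|+|\partial_xJ|\big)\le C\,I(y),\qquad I(y)=\int_{-\delta}^{\delta}|J|\,dx .
\end{equation}
The integral of $(2\pi)^{-b-1}I$ over any set of values of $y$ is at most the probability of that set.

Part (1) follows from $\int_{-\tau}^\tau|J|\,dx\le C\tau I$. Part (2) follows from $|J(y,x)-J(y,-x)|\le C\tau I$ for $|x|\le\tau$.

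For part (3), suppose first that $J(y,\cdot)$ vanishes somewhere in $[-\tau,\tau]$. Then $\int_{-\tau}^\tau|J|\,dx\le C\tau^2I$ by \eqref{eq:Bern}, so these $y$ contribute $O(\tau^2)$. For all other $y$, the phases stay regular as $x$ crosses this interval, so $N$ is constant. No vertex value other than $f_v$ changes sign. For small $x<0$ the zeros near $v$ lie on the edges with $d_{v,c}>0$, and for small $x>0$ on those with $d_{v,c}<0$. So $Z$ increases by $j_v$, and \eqref{eq:ZN} gives the claim. \qed

\subsection{Proof of Lemma \ref{lem:many}}
For a vertex $w$, let $H(w)$ be the set of non-leaves within distance two of $w$. We first show when crossings exist.

\begin{lem}\label{lem:exist}
Let $v\in\mathcal A$, and consider a local problem on $H(v)$ in which $f^v_u\equiv0$ for at most one neighbor $u$ of $v$. Then there is a regular point of the torus at which the solution has a crossing at $v$ and $\nabla f_v\neq0$.
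\end{lem}

\begin{proof}
Let $u_1,\dots,u_r$ be the neighbors of $v$, and put $s_c=2f^v_{u_c}$. We may assume that $s_c\not\equiv0$ for $c\ge2$. Fix generic phases on the edges not touching $v$. Then each $s_c$ which is not identically zero is nonzero. By Lemma \ref{lem:reach}(3), the data of $f^v$ at $u_2$ are nondegenerate.

The remaining variables form the matrix $\mathbf z=\operatorname{diag}(z_1,\dots,z_r)$. The waves $\alpha=(\alpha_{v,c})_c$ satisfy
\begin{equation}\label{eq:star}
\alpha=\mathbf z\big(s+S\mathbf z(2f_v\one-\alpha)\big),\qquad \sum_c\alpha_c=rf_v ,
\end{equation}
where $S$ is the unitary scattering matrix of the rest of the problem.

\emph{Case 1: $s_1\equiv0$.} By Lemma \ref{lem:reach}(4), $S_{1c}=0$ for $c\ne1$. So $|S_{11}|=1$ and $S_{c1}=0$ for $c\neq1$. The first equation in \eqref{eq:star} reads
\[
(1+z_1^2S_{11})\alpha_1=2z_1^2S_{11}f_v .
\]
Choose $z_1^2S_{11}=-1$, which forces $f_v=0$. The other equations determine $\alpha_c=s_cz_c+O(|z|^3)$ for $c\ge2$, as rational functions of $z_2,\dots,z_r$, and $\alpha_1=-\sum_{c\ge2}\alpha_c$. None of these vanishes identically. As $z_2,\dots,z_r\to0$, the data at $u_2$ tend to those of $f^v$. So generic $z_2,\dots,z_r$ on the unit circle give a regular point with a crossing. The displayed equation shows that $\partial f_v/\partial\kappa_1\ne0$ there.

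\emph{Case 2: all $s_c\neq0$.} By Cramer's rule $f_v=\mathcal N/\Delta$, where $\Delta(0)\ne0$ and
\[
\mathcal N=\sum_cz_c\,\big[\adj(1+S\mathbf z^2)\,s\big]_c .
\]
The $c$th bracket does not depend on $z_c$, and it is affine in each of the other $z_{c'}^2$. So $\mathcal N$ has degree at most two in each variable, its linear part is $\sum s_cz_c$, and its coefficient of $z_1\cdots z_r$ is zero.

Let $P$ be the irreducible factor of $\mathcal N$ which vanishes at $0$. It is a simple factor, it involves every variable, and it does not divide $\Delta$. Let $P^*$ be the conjugate reciprocal polynomial, whose zero set is the image of $\{P=0\}$ under $z\mapsto1/\bar z$. Since $f_v$ is real on the torus, $P^*$ also divides $\mathcal N$.

If $P^*$ were not proportional to $P$, the degree bound would force $\mathcal N$ to be a multiple of $PP^*$, with $P$ of degree one in each variable. But then the coefficient of $z_1\cdots z_r$ in $PP^*$ is the sum of the squared moduli of the coefficients of $P$, which is nonzero. So $P^*$ is proportional to $P$.

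We claim that $\{P=0\}$ meets the torus in a set of dimension $r-1$. If $P$ has degree one in some $z_c$, its two coefficients in $z_c$ have equal moduli on the torus, so the root lies on the unit circle. Otherwise $P$ is proportional to $\mathcal N$. Then $P/(z_1\cdots z_r)$ is proportional to a real trigonometric polynomial with mean zero, which changes sign. This proves the claim.

The torus is totally real, so these real points are Zariski dense in the irreducible hypersurface $\{P=0\}$. None of $\Delta$, $\nabla\mathcal N$, the waves $\alpha_c$, and the quantities \eqref{eq:nondeg} at $u_2$ vanishes identically on this hypersurface. Indeed, near the origin it is tangent to $\sum s_cz_c=0$, we have $\alpha_c=s_cz_c+O(|z|^3)$, and the data at $u_2$ are close to those of $f^v$. Hence a generic real point of $\{P=0\}$ has all the required properties.
\end{proof}

We now count the vertices to which Lemma \ref{lem:exist} applies. Call a neighbor $u$ of $v\in\mathcal A$ \emph{weak for $v$} if
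\[
|f^v_u|\le\eta\max_{u'\sim v}|f^v_{u'}| .
\]
The probability that $u$ is weak for two given neighbors tends to zero with $\eta$, uniformly. Otherwise there would be a convergent sequence of local problems on $H(u)$, with $\eta\to0$, along which this probability stays bounded below. Their solutions converge almost everywhere on the torus, and the limit would violate Lemma \ref{lem:reach}(2).

Fix $\eta$ so small that the expected number of pairs $(u,v)$ with $u$ weak for $v$ is at most $1.1V$. Then the expected number of $v\in\mathcal A$ with two or more weak neighbors is at most $0.55V$. Therefore
\[
\sum_{v\in\mathcal A}\PP(v\text{ has at most one weak neighbor})\ge V/10 .
\]
Call a local problem on $H(v)$ \emph{good} if, in it, this event has probability at least $1/20$. It follows that
\begin{equation}\label{eq:good}
\sum_{v\in\mathcal A}\PP(\text{the local problem on $H(v)$ is good})\ge V/20 .
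\end{equation}

Every limit of good problems satisfies the assumption of Lemma \ref{lem:exist}. Indeed, some $f^v_{u'}$ is not identically zero, because $f_v\not\equiv0$. If two others were identically zero, they would be weak with probability tending to one.

For each such limit choose the point given by Lemma \ref{lem:exist}, and a chart around its crossing. By the implicit function theorem, in all nearby local problems the data lie in this chart with $|x|\le\tau$ with probability at least $c\tau$, for all small $\tau$. By compactness, finitely many charts and one constant $c$ serve all good problems. Together with \eqref{eq:good}, this proves Lemma \ref{lem:many}. \qed

\section{Tools for the proof of Theorem \ref{thm:quarter}}\label{sec:tools2}

For a bundle of $r$ parallel edges with independent uniform phases, put
\[
B=\sum_j\sgn\sin\kappa_j,\qquad Y=\frac1r\sum_j\frac1{\sin\kappa_j},\qquad X=\frac1r\sum_j\cot\kappa_j .
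\]
The variable $X$ is standard Cauchy. Let $Y'$ be $Y$ without its first term, and let $a=1/|\sin\kappa_1|$. Then
\[
\PP(a>r)=O(1/r),\qquad \E[a;\,a\le r]=\tfrac2\pi\log r+O(1).
\]
The sign of $\sin\kappa_1$ is independent of $\cot\kappa_1$. So for bounded $\Phi$ we have the following identity, of the type of Russo's formula \cite{Rus}:
\begin{equation}\label{eq:Russo}
\E[B\,\Phi(Y,X)]=\frac r2\,\E\big[\Phi(Y'+a/r,X)-\Phi(Y'-a/r,X)\big].
\end{equation}

\begin{lem}\label{lem:bundle}
For large $r$, the densities of $Y$ and $Y'$ and their first two derivatives are bounded by $C/(1+t^2)$. They converge to those of $p(t)=1/(\pi(1+t^2))$. The signed measure $\mu_r(dt)=\E[B;\,Y\in dt]$ satisfies
\[
\int(1+|t|^{3/4})\,d|\mu_r|\le C\log r,\qquad
\frac{\mu_r}{\log r}\to-\frac2\pi\,p'(t)\,dt\ \text{ in total variation.}
\]
\end{lem}

\begin{proof}
By the Mehler--Sonine formula, the characteristic function of $1/\sin\kappa$ is $\phi(\xi)=1-\int_0^{|\xi|}J_0$, where $J_0$ is the Bessel function. Thus $\phi=1-|\xi|+O(|\xi|^3)$ near zero and $\phi=O(|\xi|^{-1/2})$ at infinity. Away from zero, $|\phi|<1$ and $\phi',\phi''$ are bounded. Hence $\int(1+\xi^2)|\phi(\xi/r)|^{r-3}d\xi$ is bounded, with uniformly small tails. Fourier inversion, with two integrations by parts on each half line, gives the claims on the densities.

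If $p_r$ is the density of $Y'$, then \eqref{eq:Russo} shows that $\mu_r$ has density
\[
\tfrac r2\,\E\big[p_r(t-a/r)-p_r(t+a/r)\big].
\]
The event $a>r$ contributes $O(1)$ to the weighted norm. On $a\le r$, Taylor's formula gives $-\E[a;\,a\le r]\,p_r'$, with an error which is again $O(1)$ in that norm.
\end{proof}

\section{Proof of Theorem \ref{thm:quarter}}\label{sec:proofs2}

\subsection{The graph}
Fix a small $\epsilon>0$ and let $m$ be large. Put $q=m^{10}$ and $n=\lfloor\epsilon q\rfloor$. The graph $\Gamma_0$ has vertices $o,u,v$, joined by three bundles: $m$ edges $ou$, $m$ edges $ov$, and $n$ edges $uv$. In addition, it has $q$ tails at each of $u$ and $v$. Its Betti number is $\beta_0=2m+n-2$.

\begin{prop}\label{prop:gadget}
For suitable $\epsilon$ and $m$, the driven solution on $\Gamma_0$ satisfies $\Var\sigma(\kappa)>\beta_0/4$.
\end{prop}

The theorem follows from this proposition. Join many copies of $\Gamma_0$ at $o$, and add a tail $e_0$ at $o$. Under $\nu_{e_0}$ the surplus is a sum of independent copies of $\sigma(\kappa)$, by \eqref{eq:index}. By \eqref{eq:BG}, $\Var\s igma$ is at least $\ell_{e_0}/L$ times the variance under $\nu_{e_0}$. It remains to choose rationally independent lengths with $\ell_{e_0}/L$ close to one.

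\subsection{Proof of Proposition \ref{prop:gadget}}
Number the bundles $1,2,3$ in the order above. Let $s_u=\sgn f_u$ and $s_v=\sgn f_v$, and let $\sig M$ be the signature of the $2\times2$ matrix $M$. By \eqref{eq:index},
\[
\beta_0-2\sigma=s_uB_1+s_vB_2+s_us_vB_3+\sig M .
\]
This is odd under $\kappa\mapsto-\kappa$. Using the symmetry between $u$ and $v$, we obtain
\begin{equation}\label{eq:expand}
4\Var\sigma=\beta_0+2\,\E[s_us_vB_1B_2]+4\,\E[s_vB_1B_3]+\mathcal R .
\end{equation}
Here $\mathcal R$ is $O(1)$ plus the cross terms containing $\sig M$.

Put $y=nY_3/q$ and $c=nX_3/q$. Let $\xi_u,\xi_v$ be the sums of $\tan\kappa_e$ over the tails at $u$ and at $v$, divided by $q$. These are independent standard Cauchy variables. The diagonal entries of $M/q$ are $\xi_u-c-mX_1/q$ and $\xi_v-c-mX_2/q$.

We drop the terms $mX_i/q$. Given the phases of the bundles, this changes the law of the diagonal by $O(\min\{1,m(|X_1|+|X_2|)/q\})$ in total variation. So the cross terms in \eqref{eq:expand} change by $O(m^2q^{-1/2}\log q)=o(1)$. With $D_u=\xi_u-c$ and $D_v=\xi_v-c$, we then have
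\begin{equation}\label{eq:signs}
s_u=-\sgn\frac{D_vY_1-yY_2}{D_uD_v-y^2},\qquad s_v=-\sgn\frac{D_uY_2-yY_1}{D_uD_v-y^2}.
\end{equation}
The constants below do not depend on $m$. They depend on $\epsilon$ only where indicated.

\emph{The positive term.} Averaging $s_us_v$ over $\xi_u$ and $\xi_v$ gives
\[
g=\frac4{\pi^2}\arctan\frac{cY_1+yY_2}{|Y_1|}\,\arctan\frac{cY_2+yY_1}{|Y_2|}.
\]
Let $k(c,y)=\iint g\,p'(Y_1)p'(Y_2)\,dY_1dY_2$. This function is bounded and continuous. Since one of $|Y_1/Y_2|$ and $|Y_2/Y_1|$ is at most one, we have $|k|\le C(|c|+|y|)^{3/2}$.

Moreover $k(c,\pm c)>0$ for $c\neq0$. Indeed, for $y=\pm c$ we have $g=\pm F(|Y_1\pm Y_2|)$, where $F$ is strictly increasing for fixed $|Y_1|$ and $|Y_2|$. The product $p'(Y_1)p'(Y_2)$ has the sign of $Y_1Y_2$, so the integral is positive.

Now $y+c$ and $y-c$ are the sums of $\cot(\kappa_j/2)/q$ and of $\tan(\kappa_j/2)/q$ over the third bundle. A single edge cannot make both terms large. So as $m\to\infty$ these sums converge to independent Cauchy variables of scale $\epsilon$.

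Under this limiting law, the region $|c|+|y|\le\delta$ contributes $O(\epsilon\sqrt\delta)$ to $\E k$. Outside this region, the law divided by $\epsilon$ converges, as $\epsilon\to0$, to a nonzero positive measure on the lines $y=\pm c$. Hence $\E k\ge c_0\epsilon$ for small $\epsilon$. By Lemma \ref{lem:bundle}, for large $m$,
\begin{equation}\label{eq:pos}
\E[s_us_vB_1B_2]\ge c_1\epsilon\log^2m .
\end{equation}

\emph{The competing term.} In \eqref{eq:signs}, average $s_vB_1$ over the first two bundles and over $\xi_v$. This gives $\E[s_vB_1B_3]=-\E[B_3\Phi(y,c)]$, where
\[
\Phi=\frac2\pi\sgn(y)\,\E_{\xi_u}\Big[\Lambda\Big(\frac{|y|}{|D_u|}\Big)\arctan\frac{cD_u+y^2}{|D_u|}\Big],\qquad
\Lambda(l)=\int\sgn(t)\,\PP(|Y_2|<l|t|)\,\mu_m(dt).
\]
By Lemma \ref{lem:bundle}, $|\Lambda|+|l\Lambda'|\le Cl^\theta\log m$ for $0\le\theta\le3/4$. The arctangent, and $y$ times its derivative in $y$, are at most
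\[
C|c|^{1/2}+C\big(y^2/|D_u|\big)^{1/2}(1+|c|)^{1/2}.
\]
Use $\theta=3/4$ with the first summand and $\theta=1/4$ with the second. Since $\E_{\xi_u}|D_u|^{-3/4}\le C$, we get
\[
|\Phi|\le C\log m,\qquad |\partial_y\Phi|\le C\log m\,\big(|y|^{-1/4}|c|^{1/2}+|y|^{1/4}(1+|c|)^{1/2}\big).
\]

Apply \eqref{eq:Russo} to the third bundle, and write $y'=nY_3'/q$. The event $a>n$ contributes $O(\log m)$. On $a\le n$, we integrate $\partial_y\Phi$ over $y=y'+s$ with $|s|\le a/q\le\epsilon$. Given the first phase of the bundle,
\[
\E|y'+s|^{-3/4}\le C\epsilon^{-3/4},\qquad \E|y'+s|^{3/4}+\E|c|^{3/4}\le C\epsilon^{3/4}.
\]
By H\"older's inequality, the mean of $|\partial_y\Phi|$ is at most $C\epsilon^{1/4}\log m$. Since $\frac nq\E[a;\,a\le n]\le C\epsilon\log m$, we conclude that
\begin{equation}\label{eq:neg}
|\E[s_vB_1B_3]|\le C\epsilon^{5/4}\log^2m+C\log m .
\end{equation}

\emph{The remainder.} The terms containing $\sig M$ together with $B_1$ or $B_2$ are $O(\log m)$, by Lemma \ref{lem:bundle}. The last one is $2\,\E[B_3s_us_v\sig M]$. As a function of $y$, the factor $s_us_v\sig M$ changes only at the points
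\[
\pm\sqrt{D_uD_v},\qquad D_vY_1/Y_2,\qquad D_uY_2/Y_1 .
\]
Given the third bundle, each of these points has density at most $C(1+|y|^{-1/2})$. This follows from the bounded densities of $D_u$ and $D_v$, and from the bound $C|t|^{-1/2}$ on the density of $Y_1/Y_2$. So, for $a\le n$, one of them lies within $a/q$ of $y'$ with probability at most $C\epsilon^{-1/2}a/q$. By \eqref{eq:Russo}, this term is also $O(\log m)$.

Inserting these bounds, \eqref{eq:pos} and \eqref{eq:neg} into \eqref{eq:expand} gives
\[
4\Var\sigma-\beta_0\ge\big(2c_1\epsilon-C\epsilon^{5/4}\big)\log^2m-C\log m .
\]
This is positive once $\epsilon$ is small and then $m$ is large. \qed

\section{Discussion and further remarks}\label{sec:disc}

\subsection{Discussion of the lower bound}
The exponent comes from a balance between two effects. About $\tau V$ vertices lie within $\tau$ of a crossing. Flipping one of them distorts the law of the others by a relative amount $O(\tau)$. This cannot compensate for the flip, as long as the fluctuations of $\sigma$ are smaller than $1/\tau$. Equating $1/\tau$ with $\sqrt{\tau V}$ gives fluctuations of size $V^{1/3}$.

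Each of the two structural assumptions has a single role. Odd degree guarantees that $j_v\ne0$. A tail, or a $\delta$ vertex, makes the eigenfunction the solution of an inhomogeneous linear problem.

\subsection{Discussion of the counterexample}
The bundles $ou$ and $ov$ are positively correlated, because each influences the sign of the eigenfunction at the end of the other. The gain has order $\log^2m$, while the losses have order $\log m$ or carry a higher power of $\epsilon$. Theorem \ref{thm:quarter} is compatible with the upper bound in \eqref{eq:conj}, but shows that its constant must exceed $1/4$.

\subsection{Ideas for future work}
\begin{enumerate}
\item Extend Theorem \ref{thm:standard} to graphs without tails. This requires a version of Lemma \ref{lem:many} for $\nu_e$ when $e$ lies on a cycle.
\item Treat even degrees. Lemma \ref{lem:exist} does not use parity, so one only needs to produce crossings with $j_v\neq0$.
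\item Reach the linear order. Our method would need a constant $\tau$, and hence a smoothness estimate for the response of distant vertices to a flip.
\end{enumerate}

\end{document}
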